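\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\CO{{\mathcal O}} \def\CA{{\mathcal A}} \def\CK{{\mathcal K}}
\def\CG{{\mathcal G}} \def\CR{{\mathcal R}} \def\p{{\mathfrak p}}
\def\Q{{\mathbb Q}} \def\Z{{\mathbb Z}} \def\ten{\otimes}
\def\Br{\mathrm{Br}} \def\End{\mathrm{End}} \def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}} \def\IBr{\mathrm{IBr}} \def\Irr{\mathrm{Irr}}
\def\Tr{\mathrm{Tr}} \def\Spec{\mathrm{Spec}}

\title[Generalised decomposition numbers and descent]
{On the invariance of generalised decomposition numbers and the descent of
equivalences between blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 20C20, 20C11}
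\keywords{Block, perfect isometry, generalised decomposition number,
conductor, descent}

\begin{document}

\begin{abstract}
We show that every perfect isometry between two $p$-blocks of finite groups
identifies their generalised decomposition matrices, up to basic sets and roots
of unity. For $p$ odd the roots of unity can be removed, so the irreducible
characters of perfectly isometric blocks have the same $p$-parts of conductors.
We use this description to prove, for all $p$, that every Morita equivalence,
derived equivalence or stable equivalence of Morita type between blocks over a
$p$-adic ring descends to the unramified subring after twisting by a linear
character of a defect group. No assumption is made on vertices or sources.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$,
with ring of Witt vectors $W$. Let $\CO$ be a complete discrete valuation ring
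of characteristic zero with residue field $k$, maximal ideal $\p$ and quotient
field $K$. Thus $\CO$ is a finite extension of $W$. Throughout, $G$ and $G'$ are
finite groups, $B$ and $B'$ are blocks of $\CO G$ and $\CO G'$, and $P$ is a
defect group of $B$. We have $B=\CO\ten_W B_W$ for a block $B_W$ of $WG$, and
similarly for $B'$. We fix a power $q>1$ of $p$ divisible by $|G|_p$ and
$|G'|_p$, and we assume that $K$ contains a primitive $q$-th root of unity
$\zeta$.

\medskip
For $t$ prime to $p$, let $\sigma_t$ be the Galois automorphism which sends
$\zeta$ to $\zeta^t$ and fixes all $p'$-roots of unity. These automorphisms form
a group $\Gamma\cong(\Z/q\Z)^\times$, which permutes $\Irr(B)$. The
\emph{conductor} $c(\chi)$ of a generalised character $\chi$ is the least $n$
such that $\chi$ takes values in the $n$-th cyclotomic field. Its $p$-part
$c(\chi)_p$ is the least $p^a$ such that $\chi$ is fixed by all $\sigma_t$ with
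$t\equiv1\pmod{p^a}$.

Let $u$ run over representatives of the conjugacy classes of $p$-elements of
$G$. For each block $e$ of $kC_G(u)$ such that $(u,e)$ is a $B$-Brauer element,
choose a $\Z$-basis of $\Z\IBr(C_G(u),e)$. We call the set of all pairs
$(u,\varphi)$, with $\varphi$ in one of these bases, a \emph{system of basic
sets} for $B$. The \emph{generalised decomposition numbers} of
$\chi\in\Z\Irr(B)$ with respect to this system are the elements of $\Z[\zeta]$
defined by
$$\chi(us)=\sum_\varphi d^u_{\chi,\varphi}\,\varphi(s)
\qquad(s\in C_G(u)_{p'}).$$

Linckelmann \cite{Li26} proved that $c(\chi)_p$ is the conductor of these
numbers. He deduced that $p$-parts of conductors are preserved by isotypies, and
by stable equivalences of Morita type whose source is an endopermutation module
with a $\Z$-valued character. That work was prompted by N.~N.~Hung's question
whether conductors can be computed by means of perfect isometries; see
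\cite{Hung} for a survey of problems on conductors.

In both of these situations, compatibility with the local structure of the
blocks is supplied by the hypotheses. Brou\'e's definition \cite{Br90} of a
perfect isometry only distinguishes $p$-regular from $p$-singular elements, and
says nothing about individual Brauer elements. Our first result shows that a
perfect isometry nevertheless preserves the whole generalised decomposition
matrix.

\begin{Theorem}\label{thm1}
An isometry $I:\Z\Irr(B')\cong\Z\Irr(B)$ is perfect if and only if there are
systems of basic sets for $B'$ and $B$, a bijection
$(u',\varphi')\mapsto(u,\varphi)$ between them under which $u'=1$ precisely when
$u=1$, and $q$-th roots of unity $\epsilon_{u,\varphi}$, such that
$$d^{u}_{I(\chi),\varphi}=\epsilon_{u,\varphi}\,d^{u'}_{\chi,\varphi'}$$
for all $\chi\in\Z\Irr(B')$ and all $(u',\varphi')$.
\end{Theorem}

The proof is in Section \ref{thm1-proof}. Matching generalised decomposition
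matrices is a standard way of constructing perfect isometries, and the content
of the theorem is that there is no other way. For two nilpotent blocks it
amounts to the known fact that a perfect isometry forces the defect groups to
have the same character table; see \cite{Sa20}. The groups $D_8$ and $Q_8$ show
that $u$ and $u'$ may have different orders, so one cannot expect an isotypy.

\medskip
The roots of unity do occur. Let $\Lambda$ be the group of linear characters of
$P$ which are stable under a fixed fusion system of $B$. For
$\lambda\in\Lambda$, the construction $\chi\mapsto\lambda*\chi$ of Brou\'e and
Puig \cite{BP} is a perfect self-isometry of $B$, and it may change conductors.
Hung's question is therefore whether a perfect isometry can be adjusted so as to
preserve their $p$-parts.

\begin{Theorem}\label{thm2}
Let $I:\Z\Irr(B')\cong\Z\Irr(B)$ be a perfect isometry.
\begin{itemize}
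\item[{\rm(i)}] If $p$ is odd, then there is a perfect isometry $I_0$ for which
all $\epsilon_{u,\varphi}$ in Theorem \ref{thm1} are equal to $1$. It commutes
with $\Gamma$, and $c(I_0(\chi))_p=c(\chi)_p$ for all $\chi\in\Z\Irr(B')$.
\item[{\rm(ii)}] Suppose that for each $B$-Brauer element $(u,e)$ with $u\neq1$
the Cartan matrix of $kC_G(u)e$ is indecomposable as an integral quadratic form.
Then the conclusion of {\rm(i)} holds for every $p$, with $I_0=\lambda*I$ for
some $\lambda\in\Lambda$.
\item[{\rm(iii)}] For every $p$, each element of $\Gamma$ has the same number of
fixed points on $\Irr(B)$ as on $\Irr(B')$. In particular, if $p=2$ and
$a\geq2$, then $B$ and $B'$ have the same number of irreducible characters
$\chi$ with $c(\chi)_2\leq2^a$.
\end{itemize}
\end{Theorem}

Thus, for $p$ odd, two blocks are perfectly isometric if and only if they have
the same generalised decomposition matrix, with the same ordinary part, up to
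basic sets, ordering and signs of rows.

\begin{Corollary}\label{cor1}
Let $p$ be any prime. Suppose that $P$ is abelian and that $B'$ is perfectly
isometric to $B$. Then the defect groups of $B'$ are isomorphic to $P$, and
there is a bijection $\Irr(B')\to\Irr(B)$ which preserves $p$-parts of
conductors.
\end{Corollary}

These two results are proved in Section \ref{thm2-proof}. They show that
Brou\'e's perfect isometry conjecture for a block, with no rationality condition
added, implies the equality of $p$-parts of conductors predicted by Navarro's
conjecture \cite{Na04} for that block.

\medskip
For equivalences of categories we obtain a stronger conclusion, for all primes.
Each $\lambda\in\Lambda$ gives rise to an invertible $B$-$B$-bimodule
$L_\lambda$ which induces the map $\chi\mapsto\lambda*\chi$; see
\cite{LiFocal}. These bimodules turn out to be the only obstruction to removing
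the ramification from the coefficient ring.

\begin{Theorem}\label{thm3}
Let $M$ be a $B$-$B'$-bimodule inducing a Morita equivalence or a stable
equivalence of Morita type, or let $M$ be a two-sided tilting complex of
$B$-$B'$-bimodules. Then there is $\lambda\in\Lambda$ such that
$$L_\lambda\ten_B M\cong\CO\ten_W M_W,$$
where $M_W$ induces an equivalence of the same kind between $B'_W$ and $B_W$.
In particular, $B$ and $B'$ are Morita equivalent, derived equivalent, or stably
equivalent of Morita type if and only if $B_W$ and $B'_W$ are.
\end{Theorem}

Theorem \ref{thm3} is proved in Section \ref{thm3-proof}. Kessar and Linckelmann
\cite{KL18} studied the descent of equivalences to smaller coefficient rings in
connection with Galois refinements of the counting conjectures. They established
it for particular classes of equivalences, including those for blocks with
cyclic defect groups. By Theorem \ref{thm3}, descent along a totally ramified
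extension is always possible. We make no claim about descent of the residue
field. The theorem removes the hypothesis on sources from the main result on
stable equivalences in \cite{Li26}.

\begin{Corollary}\label{cor2}
Let $M$ be a $B$-$B'$-bimodule inducing a stable equivalence of Morita type, and
let $\Phi_M:\Z\Irr(B')\to\Z\Irr(B)$ be induced by $M\ten_{B'}-$. There are
$\lambda\in\Lambda$ and systems of basic sets such that, for all
$\chi\in\Z\Irr(B')$, the generalised characters $\chi$ and
$\lambda*\Phi_M(\chi)$ have the same non-ordinary generalised decomposition
numbers, under a fixed bijection of the index sets. Moreover,
$$c(\lambda*\Phi_M(\chi))_p=c(\chi)_p .$$
\end{Corollary}

\begin{Remark}
One point is left open. For $p=2$ and an arbitrary perfect isometry, Theorem
\ref{thm2} does not separate the characters with $c(\chi)_2=1$ from those with
$c(\chi)_2=4$. A counterexample would need a block whose Cartan matrix
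decomposes as an integral quadratic form. Sambale \cite[Chapter 3]{Sa14} has
asked whether such blocks exist, and we know of none. For $p$ odd, we show in
Section \ref{centre-Section} that the centre of $B$ already determines the
$p$-parts of the conductors.
\end{Remark}

\section{Proof of Theorem \ref{thm1}}\label{thm1-proof}

Set $R=\Z[\zeta]$. By a \emph{Euclidean lattice} we mean a free abelian group
$X$ of finite rank with a positive definite $\Q$-valued symmetric bilinear form.
By a theorem of Eichler and Kneser \cite[105:1]{OM}, $X$ is in exactly one way
an orthogonal sum of nonzero orthogonally indecomposable sublattices. We call
these the \emph{components} of $X$. Every orthogonal summand of $X$ is a sum of
components.

We extend the form to a Hermitian form on $RX=R\ten_\Z X$. A \emph{twist} of $X$
is an automorphism of $RX$ which acts on $RY$ as a $q$-th root of unity, for
each component $Y$. The twists form an abelian $p$-group. The group $\Gamma$
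acts semilinearly on $RX$, with fixed point set $X$. For a linear map $\Phi$ we
write ${}^\sigma\Phi=\sigma\Phi\sigma^{-1}$. A twist $J$ satisfies
${}^{\sigma_t}J=J^t$.

The next result is a Hermitian variant of results of Kitaoka and of
Bartels--Kitaoka on scalar extensions of lattices; see \cite[Chapter 7]{Ki} and
\cite{BK}. The use of minimal vectors comes from there. We give a full proof.

\begin{Proposition}\label{lattice}
Let $X$, $X'$ be Euclidean lattices and $I:RX'\cong RX$ an $R$-linear isometry.
Then $I=JS$, where $S$ is the $R$-linear extension of an isometry $X'\cong X$
and $J$ is a twist of $X$.
\end{Proposition}

\begin{proof}
We may assume that $X\neq0$. Set $r=q/p$ and $\omega=\zeta^r$. Write $v\in RX$
as $v=\sum_{j=0}^{r-1}\zeta^jv_j$, where
$v_j=\sum_{a=0}^{p-1}\omega^a x_{aj}$ with $x_{aj}\in X$. The trace of $\zeta^n$
from $\Q(\zeta)$ to $\Q$ is $r(p-1)$ if $q\mid n$, it is $-r$ if $r\mid n$ and
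$q\nmid n$, and it is zero otherwise. Hence
$$\Tr\langle v,v\rangle
=r\sum_{j}\ \sum_{a<b}\langle x_{aj}-x_{bj},\,x_{aj}-x_{bj}\rangle .$$
If $v_j\neq0$, then the $p$ vectors $x_{aj}$ are not all equal. In that case at
least $p-1$ of the differences are nonzero, with equality only if all but one of
the vectors coincide. Let $m$ be the least norm of a nonzero vector of $X$. It
follows that the minimum of $\Tr\langle v,v\rangle$ on $RX\setminus\{0\}$ is
$r(p-1)m$. It is attained exactly at the vectors $\epsilon y$ with
$\epsilon\in\langle\zeta\rangle$ and $y\in X$ of norm $m$.

The same applies to $X'$. So $I$ sends a minimal vector $y'$ of $X'$ to
$\epsilon y$ for some $\epsilon\in\langle\zeta\rangle$ and $y\in X$. The
orthogonal complement of $y$ in $RX$ is spanned over $R$ by its orthogonal
complement in $X$, and likewise for $y'$. By induction on the rank, there are
orthogonal bases $(y'_n)$ of $\Q X'$ and $(y_n)$ of $\Q X$ with
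$I(y'_n)=\epsilon_ny_n$ and $\epsilon_n\in\langle\zeta\rangle$. If $p=2$, we
change the signs of the $y_n$ so that each $\epsilon_n$ lies in
$\{1,\zeta,\dots,\zeta^{r-1}\}$.

Let $S:\Q X'\to\Q X$ be the isometry sending $y'_n$ to $y_n$. Let $\pi_\epsilon$
be the orthogonal projection of $\Q X$ onto the span of those $y_n$ with
$\epsilon_n=\epsilon$. Then
$$I=\sum_\epsilon\epsilon\ten\pi_\epsilon S,\qquad
I^{-1}=\sum_\epsilon\epsilon^{-1}\ten S^{-1}\pi_\epsilon .$$
We claim that $\pi_\epsilon X\subseteq X$. If $p=2$, then
$1,\zeta,\dots,\zeta^{r-1}$ form a $\Z$-basis of $R$, and so do their inverses.
Thus $\pi_\epsilon SX'\subseteq X$ and $S^{-1}\pi_\epsilon X\subseteq X'$, and
the claim follows by composing these maps.

Let $p$ be odd. The $\Z$-linear relations between the $q$-th roots of unity are
generated by the sums over the cosets of $\langle\omega\rangle$. So, given two
distinct roots in one coset, there is a $\Z$-linear map $R\to\Z$ which sends
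them to $1$ and $-1$ and sends all other $q$-th roots of unity to $0$. Applying
such maps to the two formulae above gives
$$(\pi_\epsilon-\pi_{\epsilon\omega})SX'\subseteq X,\qquad
S^{-1}(\pi_\epsilon-\pi_{\epsilon\omega^2})X\subseteq X'.$$
The composite of these two maps is $\pi_\epsilon$, which proves the claim.

Thus $X$ is the orthogonal sum of the $\pi_\epsilon X$, and
$J=\sum_\epsilon\epsilon\ten\pi_\epsilon$ is a twist. The rational map
$S=J^{-1}I$ sends $RX'$ onto $RX$, so it sends $X'$ onto $X$.
\end{proof}

We now attach a Euclidean lattice to $B$. Given a $B$-Brauer element $(u,e)$ and
$\varphi\in\Z\IBr(C_G(u),e)$, let $[u,\varphi]$ be the class function on $G$
which vanishes outside the $p$-section of $u$ and has value $\varphi(s)$ at
$us$, for $s\in C_G(u)_{p'}$. Let $X_{(u,e)}$ be the group of these functions,
and set
$$X=X(B)=\bigoplus_{(u,e)}X_{(u,e)},$$
with $(u,e)$ running over the $B$-Brauer elements up to conjugacy. We write
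$X_1$ for the summand with $u=1$, and we set $X'=X(B')$.

By Brauer's Second Main Theorem, the $[u,\varphi]$ with $\varphi$ irreducible
form a basis of $K\Irr(B)$, and $\chi=\sum d^u_{\chi,\varphi}[u,\varphi]$. Let
$D=(d^u_{\chi,\varphi})$ be the corresponding square matrix over $R$. The
orthogonality relations (see \cite[\S5.15]{LiBook}) say that
$\overline{D}{}^{\,T}D=C$, where $C$ is the block diagonal matrix formed by the
Cartan matrices of the blocks $kC_G(u)e$. Give $\Q(\zeta)\Irr(B)$ the Hermitian
form for which $\Irr(B)$ is orthonormal. Then the $[u,\varphi]$ have Gram matrix
$C^{-1}$. Thus $X$ is a Euclidean lattice, and the sum defining it is
orthogonal. In particular, each $X_{(u,e)}$ is a sum of components.

The action of $\Gamma$ on the values of class functions fixes $X$ pointwise. It
therefore agrees with the action on $RX$ considered above.

\begin{Lemma}\label{integral}
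The $\CO$-valued functions in $K\Irr(B)$ are the elements of $\CO X$, and the
$\CO$-valued functions in $R[1/p]\Irr(B)$ are the elements of $RX$.
\end{Lemma}

\begin{proof}
The first statement holds because the irreducible Brauer characters of $C_G(u)$
are linearly independent modulo $\p$. Since $\det C$ is a power of $p$, the
matrix $D$ is invertible over $R[1/p]$, so $R[1/p]\Irr(B)=R[1/p]X$. As $R$ has
only one prime ideal above $p$, we have $R[1/p]\cap\CO=R$. This gives the second
statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We extend $I$ linearly. By \cite[Proposition 4.1]{Br90}, $I$ is perfect if and
only if both $I$ and $I^{-1}$ preserve the $\CO$-valued class functions and the
class functions supported on $p'$-elements. By Lemma \ref{integral}, this means
that $I(\CO X')=\CO X$ and $I(KX'_1)=KX_1$. The equations in the theorem say
that $I([u',\varphi'])=\epsilon_{u,\varphi}[u,\varphi]$, so they imply that $I$
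is perfect.

Conversely, let $I$ be perfect. By Lemma \ref{integral}, $I$ restricts to an
isometry $RX'\cong RX$. Write $I=JS$ as in Proposition \ref{lattice}. Choose a
$\Z$-basis of each component of $X'$. Their images under $S$ are bases of the
components of $X$. Since each $X_{(u,e)}$ and each $X'_{(u',e')}$ is a sum of
components, we obtain systems of basic sets and a bijection between them such
that $S([u',\varphi'])=[u,\varphi]$. The twist $J$ multiplies $[u,\varphi]$ by a
$q$-th root of unity. Finally, $u'=1$ if and only if $u=1$, because
$I(KX'_1)=KX_1$.
\end{proof}

\section{On stable functions on a defect group}\label{stable-Section}

Fix a source idempotent $i\in B^P$. For $v\in P$, let $e_v$ be the unique block
of $kC_G(v)$ with $\Br_{\langle v\rangle}(i)e_v\neq0$. Every $B$-Brauer element
is conjugate to some $(v,e_v)$. A function $\eta:P\to R$ is \emph{stable} if
$\eta(v)$ depends only on the $G$-conjugacy class of $(v,e_v)$. The group
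$\Lambda$ consists of the stable linear characters. For $\eta$ stable,
$\chi\mapsto\eta*\chi$ is the linear map which multiplies $X_{(v,e_v)}$ by
$\eta(v)$. We use the following known facts.

\begin{itemize}
\item[(a)] If $\eta$ is a stable generalised character of $P$, then
$\eta*\Z\Irr(B)\subseteq\Z\Irr(B)$, by \cite{BP}.
\item[(b)] For $\chi\in\Z\Irr(B)$, the function $\theta_\chi(v)=\chi(vi)$ is a
generalised character of $P$. By Puig's description of generalised decomposition
numbers \cite[\S5.15]{LiBook}, $\theta_\chi(v)$ is a $\Z$-linear combination of
the $d^v_{\chi,\varphi}$ with $\varphi\in\IBr(C_G(v),e_v)$, and the coefficients
do not depend on $\chi$. Hence $\theta_{\eta*\chi}=\eta\theta_\chi$, and
$\chi\mapsto\theta_\chi$ commutes with $\Gamma$. If $\chi\in\Irr(B)$ has height
zero, then $\chi(i)$ is prime to $p$, by \cite{PP}.
\item[(c)] There are a homomorphism $\tau:\Hom(P,\langle\zeta\rangle)\to\Lambda$
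and an integer $n$ prime to $p$ such that $\tau(\lambda)=\lambda^n$ for all
$\lambda\in\Lambda$. This is the transfer given by a characteristic biset of the
fusion system of $B$; see \cite[Proposition 5.5]{BLO}.
\item[(d)] For $\lambda\in\Lambda$ there is an invertible $B$-$B$-bimodule
$L_\lambda$ which induces $\chi\mapsto\lambda*\chi$ and satisfies
$k\ten_\CO L_\lambda\cong k\ten_\CO B$. This is part of
\cite[Theorem 1.1]{LiFocal}.
\end{itemize}

\begin{Lemma}\label{scalar}
Let $\eta:P\to R$ be stable. Then $\eta*\Z\Irr(B)\subseteq\Z\Irr(B)$ if and only
if $\eta\in\Z\Irr(P)$. In particular, let $J$ be a twist of $X$ which preserves
$\Z\Irr(B)$, is scalar on each $X_{(u,e)}$, and is the identity on $X_1$. Then
$J$ is given by $\chi\mapsto\lambda*\chi$ for a unique $\lambda\in\Lambda$.
\end{Lemma}

\begin{proof}
One implication is (a). For the other, let $\chi\in\Irr(B)$ have height zero.
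Then $\eta\theta_\chi\in\Z\Irr(P)$ by (b). The ring $\Z_{(p)}\Irr(P)$ is local,
and $\theta_\chi$ is a unit in it because its degree is prime to $p$. So the
multiplicities of the irreducible characters in $\eta$ lie in $\Z_{(p)}$. They
also lie in $|P|^{-1}R$, so they are integers.

A twist as in the last statement is given by a stable function $\eta$ whose
values are roots of unity, with $\eta(1)=1$. Thus $\eta$ is a generalised
character of norm $1$ and degree $1$, that is, a linear character.
\end{proof}

We write $L^0(B)$ for the group of generalised characters of $B$ which vanish on
$G_{p'}$.

\begin{Lemma}\label{cocycle}
Let $\Phi:\Z\Irr(B')\to\Z\Irr(B)$ be a homomorphism which maps $L^0(B')$ into
$L^0(B)$, and suppose that $\Phi(\psi)(i)$ is prime to $p$ for some $\psi$.
Suppose that for each $\sigma\in\Gamma$ there is $\lambda_\sigma\in\Lambda$ with
${}^\sigma\Phi=\lambda_\sigma*\Phi$. Then $\lambda*\Phi$ commutes with $\Gamma$
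for some $\lambda\in\Lambda$.
\end{Lemma}

\begin{proof}
By Brauer's characterisation of characters, $g\mapsto\psi(g_{p'})$ is a
generalised character of $G'$. Its $B'$-part is fixed by $\Gamma$ and differs
from $\psi$ by an element of $L^0(B')$. The elements of $L^0(B)$ vanish at $i$
by (b), so we may assume that $\psi$ is fixed by $\Gamma$.

Set $\chi=\Phi(\psi)$, $m=\chi(i)$ and $\delta=\det(\theta_\chi)$. Then
${}^\sigma\chi=\lambda_\sigma*\chi$, so
${}^\sigma\theta_\chi=\lambda_\sigma\theta_\chi$, and hence
${}^\sigma\delta=\lambda_\sigma^m\delta$. Since $\Gamma$ acts on linear
characters by power maps, it commutes with the map $\tau$ in (c). Thus
${}^\sigma\tau(\delta)=\lambda_\sigma^{mn}\tau(\delta)$. As $mn$ is prime to
$p$, there is $\lambda\in\Lambda$ with $\lambda^{mn}=\tau(\delta)^{-1}$, and it
satisfies ${}^\sigma\lambda\cdot\lambda_\sigma=\lambda$. Therefore
${}^\sigma(\lambda*\Phi)=({}^\sigma\lambda\cdot\lambda_\sigma)*\Phi
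=\lambda*\Phi$.
\end{proof}

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor1}}\label{thm2-proof}

In this section $I$ is a perfect isometry, and $I=JS$ as in the proof of Theorem
\ref{thm1}. For $t$ prime to $p$, define a linear operator $\psi_t$ on class
functions by $(\psi_t\alpha)(g)=\alpha(g_p^tg_{p'})$. On $\Z\Irr(B)$ it agrees
with the semilinear map $\sigma_t$. It sends $[u^t,\varphi]$ to $[u,\varphi]$.
So it is an isometry of $X$ which permutes a basis of $X$, and it permutes the
components. We write $\psi'_t$ for the corresponding operator for $B'$.

\begin{Lemma}\label{adams}
The map $S\psi'_tS^{-1}\psi_t^{-1}$ acts on each component of $X$ as $1$ or
$-1$. In particular, $S$ matches the components stabilised by $\psi'_t$ with
those stabilised by $\psi_t$.
\end{Lemma}

\begin{proof}
Since $S$ commutes with $\sigma_t$, on $\Z\Irr(B)$ we have
$$I\psi'_tI^{-1}=I\sigma_tI^{-1}=J\sigma_tJ^{-1}=J^{1-t}\sigma_t
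=J^{1-t}\psi_t .$$
The two outer maps are linear, so they are equal on $RX$. Hence
$S\psi'_tS^{-1}\psi_t^{-1}=J^{-t}(\psi_tJ\psi_t^{-1})$. The right side is a
twist, and the left side preserves $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The group $\Gamma$ preserves $\Z\Irr(B')$ and $\Z\Irr(B)$. Hence the twist
${}^{\sigma_t}I\circ I^{-1}=J^{t-1}$ preserves $\Z\Irr(B)$ for every $t$ prime
to $p$.

If $p$ is odd, take $t=2$. Then $J$ preserves $\Z\Irr(B)$, so $I_0=S=J^{-1}I$ is
an isometry $\Z\Irr(B')\cong\Z\Irr(B)$. It satisfies the condition of Theorem
\ref{thm1} with all roots of unity equal to $1$. So it is perfect, and it
commutes with $\Gamma$. Thus $\chi$ and $I_0(\chi)$ have the same stabiliser in
$\Gamma$, and (i) follows.

Assume the hypothesis of (ii). The Gram matrix of $X_{(u,e)}$ is the inverse of
a Cartan matrix, so $X_{(u,e)}$ is a single component for $u\neq1$. The isometry
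$I$ commutes with restriction to $p'$-elements, and $\Gamma$ does not change the
restriction of a generalised character to $p'$-elements. Hence the twist
${}^\sigma I\circ I^{-1}$ is the identity on $X_1$. By Lemma \ref{scalar} we
have ${}^\sigma I=\lambda_\sigma*I$ with $\lambda_\sigma\in\Lambda$. By Lemma
\ref{cocycle}, some $I_0=\lambda*I$ commutes with $\Gamma$. This perfect
isometry maps $X'$ onto $X$, so we may take $J=1$ for it in the proof of Theorem
\ref{thm1}. This shows (ii).

For $p$ odd, (iii) follows from (i). Let $p=2$. The number of characters in
$\Irr(B)$ fixed by $\sigma_t$ is the trace of $\psi_t$. This is the sum of the
traces of $\psi_t$ on the components $Y$ which it stabilises. For such $Y$, the
module $\Z_2\ten Y$ is a direct summand of a permutation module for the
$2$-group $\langle\psi_t\rangle$, so it is itself a permutation module. Thus the
trace of $\psi_t$ on $Y$ is non-negative. The same holds for the trace of
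$\psi'_t$ on $S^{-1}Y$. These two traces agree up to sign by Lemma \ref{adams},
so they are equal. The last statement holds because, for $a\geq2$, the group of
all $\sigma_t$ with $t\equiv1\pmod{2^a}$ is cyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Perfect isometries preserve heights \cite{Br90}. By Brauer's height zero
conjecture, proved in \cite{KM} and \cite{MNST}, all irreducible characters of
$B$ and $B'$ have height zero, and a defect group $P'$ of $B'$ is abelian.

For $m\geq0$ set $P_m=\{v\in P\mid v^{p^m}=1\}$. Let $\eta_m$ be the indicator
function of $P_m$, and define $P'_m$ and $\eta'_m$ similarly. Let $m\geq1$ and
$t=1+p^m$. Fusion in $P$ is controlled by the inertial quotient, which is a
$p'$-group, while the automorphism $v\mapsto v^t$ of $\langle v\rangle$ has
$p$-power order. So $(v,e_v)$ is conjugate to $(v^t,e_v)$ if and only if
$v\in P_m$, and in that case $\psi_t$ is the identity on $X_{(v,e_v)}$. Thus
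$\chi\mapsto\eta_m*\chi$ is the projection onto the span of the components
stabilised by $\psi_t$. Lemma \ref{adams} gives
$I(\eta'_m*\chi)=\eta_m*I(\chi)$. This also holds for $m=0$, since $I$ is
perfect.

By Lemma \ref{scalar}, the least positive integer $n$ with
$n\eta_m*\Z\Irr(B)\subseteq\Z\Irr(B)$ is $|P:P_m|$. Hence $|P:P_m|=|P':P'_m|$
for all $m\geq0$, and so $P\cong P'$.

For $p$ odd, the statement on conductors is Theorem \ref{thm2}(i). Let $p=2$. By
the main result of \cite{NRTV}, if $\chi$ has height zero and $c(\chi)=2^an$
with $n$ odd, then the values of $\chi$ and the $n$-th roots of unity generate a
field containing the $2^a$-th roots of unity. So $c(\chi)_2=1$ if and only if
$\chi$ is fixed by $\sigma_{-1}$. Since $c(\chi)_2$ is never $2$, the result
follows from Theorem \ref{thm2}(iii).
\end{proof}

\section{Background on lifts of modules and group schemes}\label{lift-Section}

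From now on we assume that $K$ is Galois over the quotient field of $W$, with
Galois group $\Sigma$. This is no loss for the remaining results. Indeed, by the
Krull--Schmidt theorem, finitely generated modules or bounded complexes which
become isomorphic over a finite extension of $\CO$ are isomorphic over $\CO$.
The group $\Sigma$ acts trivially on $k$, and it acts on characters through a
surjection $\Sigma\to\Gamma$. A bar over a module or algebra denotes its
reduction to $k$.

A \emph{coefficient ring} is a complete commutative noetherian local $W$-algebra
with residue field $k$. Let $E$ be a $W$-algebra which is free of finite rank
over $W$, and let $U$ be a finite-dimensional $\bar E$-module. A \emph{lift} of
$U$ over a coefficient ring $\CA$ is an $\CA\ten_WE$-module $N$, free of finite
rank over $\CA$, together with an isomorphism $\bar N\cong U$. If $N$ is a lift
over $\CO$, then so is ${}^\sigma N$ for $\sigma\in\Sigma$. We say that
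\emph{the endomorphisms of $U$ lift} if $\End(N)\to\End(U)$ is surjective for
every lift $N$ over every coefficient ring.

\begin{Lemma}\label{deform}
Suppose that the endomorphisms of $U$ lift.
\begin{itemize}
\item[{\rm(i)}] There is a universal lift over a coefficient ring $\CR$. That
is, the local $W$-algebra homomorphisms $\CR\to\CA$ correspond bijectively, by
base change, to the isomorphism classes of lifts over $\CA$.
\item[{\rm(ii)}] Two lifts $N$, $N'$ over $\CO$ with
$K\ten_\CO N\cong K\ten_\CO N'$ are isomorphic as lifts.
\item[{\rm(iii)}] Let $N$ be a lift over $\CO$ with
$K\ten_\CO{}^\sigma N\cong K\ten_\CO N$ for all $\sigma\in\Sigma$. Then
$N\cong\CO\ten_WN_W$ for a lift $N_W$ over $W$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i) we use Schlessinger's criterion, as in \cite[\S1.2]{BMazur}. It suffices
to show that $\End(N)\to\End(\CA'\ten_\CA N)$ is surjective whenever
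$\CA\to\CA'$ is a surjection of artinian coefficient rings and $N$ is a lift
over $\CA$. Choose $f_1,\dots,f_r\in\End(N)$ lifting a basis of $\End(U)$. We
show by induction on the length of $\CA'$ that their images span
$\End(\CA'\ten_\CA N)$. Let $s$ generate a minimal ideal of $\CA'$. By
induction, any endomorphism is a linear combination of the $f_j$ plus a map with
image in $s(\CA'\ten_\CA N)\cong U$. Such a map factors through $U$, so it is a
linear combination of the $sf_j$.

In (ii), $\Hom(N,N')$ is a pure sublattice of $\Hom_\CO(N,N')$, so its reduction
embeds in $\End(U)$. Its rank is that of $\End(N)$, which is $\dim_k\End(U)$ by
the hypothesis. So the identity of $U$ lifts to a homomorphism $N\to N'$, and
this is an isomorphism by Nakayama's lemma.

In (iii), let $x:\CR\to\CO$ correspond to $N$. Then $\sigma\circ x$ corresponds
to ${}^\sigma N$, so $\sigma\circ x=x$ by (ii). Thus $x$ takes values in
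$\CO^\Sigma=W$.
\end{proof}

\begin{Lemma}\label{endolift}
The endomorphisms of $\bar M$ lift in each of the following cases.
\begin{itemize}
\item[{\rm(i)}] $M$ is a $B$-$B'$-bimodule inducing a stable equivalence of
Morita type, and $E=W(G\times G')$.
\item[{\rm(ii)}] $M$ is an invertible $B$-$(\CO\ten_WC_W)$-bimodule for a
$W$-algebra $C_W$ which is free of finite rank, and
$E=B_W\ten_WC_W^{\mathrm{op}}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The map $Z(B_W)\to Z(\bar B)$ is surjective. So left multiplication by an
element of $Z(\bar B)$ lifts to any lift of $\bar M$. In case (ii) there are no
other endomorphisms. In case (i), the functor $-\ten_{\bar B}\bar M$ identifies
the stable endomorphism algebras of the bimodules $\bar B$ and $\bar M$; see
\cite[\S2.17]{LiBook}. So every endomorphism of $\bar M$ is the sum of such a
multiplication and a map which factors through a projective module. By Higman's
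criterion, the latter is a trace $\Tr_1^{G\times G'}(h)$ of a $k$-linear map
$h$. It lifts because $h$ does.
\end{proof}

\begin{Lemma}\label{scheme}
Let $\CG=\Spec(H)$ be a commutative finite flat group scheme over $W$, with $H$
local. Suppose that its generic fibre has a filtration by subgroup schemes with
quotients of order $p$. Then $H$ is isomorphic, as a Hopf algebra, to the group
algebra $WA$ of a finite abelian $p$-group $A$.
\end{Lemma}

\begin{proof}
Taking schematic closures \cite[\S2]{Ra} gives a filtration of $\CG$ by finite
flat subgroup schemes whose quotients are connected of order $p$. By Tate and
Oort \cite{TO}, a group scheme of order $p$ over $W$ and its Cartier dual have
affine algebras $W[x]/(x^p-ax)$ and $W[y]/(y^p-by)$, with $ab\in pW^\times$. If
the group scheme is connected, then $a$ is not a unit. Since $W$ is unramified,
$b$ is then a unit, so the dual is \'etale. Thus the Cartier dual of $\CG$ is an
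iterated extension of \'etale group schemes, and hence \'etale. As $k$ is
algebraically closed, it is a constant group scheme $A$. Dualising again gives
$H\cong WA$.
\end{proof}

We also need Weiss's criterion \cite{We}; see \cite{MSZ} for a proof over an
arbitrary complete discrete valuation ring of mixed characteristic.

\begin{Theorem}[Weiss]\label{weiss}
Let $A$ be a normal subgroup of a finite $p$-group $Q$, and let $U$ be a
finitely generated $WQ$-module. If $U$ is free over $WA$ and $U^A$ is a
permutation $W(Q/A)$-module, then $U$ is a permutation $WQ$-module.
\end{Theorem}

\section{Proof of Theorem \ref{thm3} and Corollary \ref{cor2}}\label{thm3-proof}

The main step is to determine all lifts of the bimodule $\bar B$. The lifts
which agree with $B$ modulo $1-\zeta^{q/p}$ were treated in \cite{LiFocal},
using a theorem of Weiss and arguments of Hertweck and Kimmerle. To handle the
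general case we show that the lifts form a single family over a group algebra
$WA$, and we apply Theorem \ref{weiss} to that family. The passage from Galois
stable finite groups to finite flat group schemes is also used in \cite{MMazur}.

\begin{Theorem}\label{kernel}
Let $N$ be an $\CO$-free $B$-$B$-bimodule of finite rank with
$\bar N\cong\bar B$. Then $N\cong L_\lambda$ for a unique $\lambda\in\Lambda$.
\end{Theorem}

\begin{proof}
Let $\CK$ be the set of isomorphism classes of lifts of $\bar B$ over $\CO$, and
write $N_x$ for a lift in the class $x$. Lemma \ref{deform} applies, by Lemma
\ref{endolift}.

\smallskip\noindent
\emph{Step 1: $\CK$ embeds in the group of twists of $X$.}
A preimage $n\in N_x$ of $1\in\bar B$ is a free generator of $N_x$ on either
side. So $bn=n\alpha(b)$ defines an automorphism $\alpha$ of $B$, which is the
identity modulo $\p$. Thus $N_x$ is invertible, and $\CK$ is a group under
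$\ten_B$. The perfect isometry $\Phi_x$ induced by $N_x$ is
$\chi\mapsto\chi\circ\alpha$. It is the identity on $\CO X/\p X$, because the
$\CO$-valued class functions of $B$ are the $\CO$-linear central forms on $B$.

Write $\Phi_x=JS$ as in Proposition \ref{lattice}. Since $J$ is the identity
modulo $\p$, the isometry $S$ of $X$ is the identity modulo $p$. It has finite
order. By Minkowski's lemma, $S=1$ if $p$ is odd, and $S^2=1$ if $p=2$. In the
latter case $(1\pm S)/2$ are orthogonal projections preserving $X$, so $S$ is a
twist. Hence $\Phi_x$ is a twist in all cases.

The homomorphism $x\mapsto\Phi_x$ is injective by Lemma \ref{deform}(ii), and it
commutes with $\Sigma$. Therefore $\CK$ is a finite abelian $p$-group on which
$\Sigma$ acts by power maps.

\smallskip\noindent
\emph{Step 2: the lifts form a family over a group algebra.}
Let $\CR$ be as in Lemma \ref{deform}(i), so that $\CK$ is the set of local
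homomorphisms $\CR\to\CO$. Let $H$ be the image of $\CR$ in the ring of
functions $\CK\to\CO$. It is a coefficient ring, free of finite rank over $W$.
The algebra $H[1/p]$ is a product of subfields of $K$, so it is split by $K$.
Its homomorphisms to $K$ are the elements of $\CK$. Thus $K\ten_WH$ is the ring
of all functions $\CK\to K$.

Let $U$ be the base change of the universal lift to $H$. Then $U\ten_{B_W}U$ is
a lift of $\bar B$ over $H\ten_WH$, and its specialisation at $(x,y)$ is
$N_x\ten_BN_y=N_{xy}$. The corresponding homomorphism $\CR\to H\ten_WH$ shows
that $H$ is closed under the comultiplication of functions on the group $\CK$.
The identity element of $\CK$ comes from the lift $B_W$ over $W$, and inversion
in $\CK$ is a positive power map. So $\Spec(H)$ is a commutative finite flat
group scheme over $W$, with group of $K$-points $\CK$. By Step 1, every subgroup
of $\CK$ is $\Sigma$-stable. Lemma \ref{scheme} allows us to identify $H$ with
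$WA$ for a finite abelian $p$-group $A$.

Thus $U$ is a $W(G\times G\times A)$-module which is free over $WA$. Each
$x\in\CK$ is a homomorphism $A\to\CO^\times$, and $N_x$ is the corresponding
specialisation of $U$. For the trivial homomorphism we obtain
$U^A\cong U_A\cong B_W$, where $U_A$ denotes the coinvariants. Since $B_W$ is a
$p$-permutation module, Theorem \ref{weiss}, applied to a Sylow $p$-subgroup of
$G\times G\times A$, shows that $U$ is a $p$-permutation module.

\smallskip\noindent
\emph{Step 3: $\Phi_x$ is scalar on each $X_{(u,e)}$.}
Fix a $p$-element $u\in G$, and set $y=(u,u)$. For $a\in A$, let $V_a$ be the
Brauer quotient of $U$ at $\langle ya\rangle$. Choose a
$\langle y\rangle\times A$-stable basis $\Omega$ of $U$. The group $A$ acts
freely on $\Omega$. The module $V_a$ has basis $\Omega^{ya}$, so it is free over
$kA$. The set $(\Omega/A)^y$ is the disjoint union of the sets $\Omega^{ya}/A$.
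Hence the canonical map $U\to U_A\cong B_W$ induces an isomorphism of
$kC_G(u)$-$kC_G(u)$-bimodules
$$\bigoplus_{a\in A}(V_a)_A\ \cong\ B_W(\langle y\rangle)
=\bigoplus_e kC_G(u)e ,$$
where $e$ runs over the blocks such that $(u,e)$ is a $B$-Brauer element. The
summands on the right are indecomposable and pairwise non-isomorphic. So each
$kC_G(u)e$ occurs in $(V_a)_A$ for exactly one $a=a(e)$.

Let $\mu_x$ and $\mu_U$ be the characters of $N_x$ and $U$, and let
$s,s'\in C_G(u)_{p'}$. Since $U$ is a $p$-permutation module, $\mu_U(us,us',a)$
is the value at $(s,s')$ of the Brauer character of $V_a$. This is $|A|$ times
the corresponding value for $(V_a)_A$. Write $\Psi_\varphi$ for the projective
indecomposable character of $C_G(u)$ associated with $\varphi$. Then
\begin{align*}
\mu_x(us,us')&=\frac1{|A|}\sum_{a\in A}x(a)^{-1}\mu_U(us,us',a)\\
&=\sum_e x(a(e))^{-1}\sum_{\varphi\in\IBr(C_G(u),e)}
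\varphi(s)\Psi_\varphi(s'^{-1}).
\end{align*}
On the other hand, $\Phi_x$ is a twist, so
$\Phi_x([u,\varphi])=[u,F(\varphi)]$ for some $R$-linear map $F$. The
orthogonality relations give
$$\mu_x(us,us')=\sum_{\chi\in\Irr(B)}\Phi_x(\chi)(us)\,\chi((us')^{-1})
=\sum_e\ \sum_{\varphi\in\IBr(C_G(u),e)}F(\varphi)(s)\Psi_\varphi(s'^{-1}).$$
The $\Psi_\varphi$ are linearly independent, so $\Phi_x$ acts on $X_{(u,e)}$ as
the scalar $x(a(e))^{-1}$. If $u=1$, then $a(e)=1$, because $A$ acts freely on
$\Omega$.

By Lemma \ref{scalar}, $\Phi_x$ is given by $\chi\mapsto\lambda*\chi$ for a
unique $\lambda\in\Lambda$. So $N_x$ and $L_\lambda$ are lifts of $\bar B$ with
the same character. They are isomorphic by Lemma \ref{deform}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose first that the bimodule $M$ induces a stable equivalence of Morita type.
This includes the case of a Morita equivalence. Thus $M$ is finitely generated
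projective on each side, and
$$M\ten_{B'}M^*\cong B\oplus Y,\qquad M^*\ten_BM\cong B'\oplus Y'$$
with projective bimodules $Y$ and $Y'$. Let $\sigma\in\Sigma$. The reduction of
${}^\sigma M\ten_{B'}M^*$ is $\bar B\oplus\bar Y$. The inclusion of $\bar Y$
lifts to an $\CO$-split injection $Y\to{}^\sigma M\ten_{B'}M^*$. This splits as
a bimodule homomorphism, because $Y$ is relatively $\CO$-injective. A complement
is a lift of $\bar B$, so Theorem \ref{kernel} gives
$${}^\sigma M\ten_{B'}M^*\cong L_{\lambda_\sigma}\oplus Y$$
for some $\lambda_\sigma\in\Lambda$. Tensoring with $M$, we get
$${}^\sigma M\oplus({}^\sigma M\ten_{B'}Y')\ \cong\
(L_{\lambda_\sigma}\ten_BM)\oplus(Y\ten_BM).$$
The first summands on the two sides have isomorphic reductions, and hence so do
the second summands. The latter are projective, so they are isomorphic and may
be cancelled. Thus ${}^\sigma M\cong L_{\lambda_\sigma}\ten_BM$, and
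${}^\sigma\Phi_M=\lambda_\sigma*\Phi_M$.

We claim that $\lambda*\Phi_M$ commutes with $\Gamma$ for some
$\lambda\in\Lambda$. This is clear if $P=1$, since then $\Lambda=1$. Otherwise,
let $\chi\in\Irr(B)$ have height zero, and set $\psi=\Phi_{M^*}(\chi)$. Then
$\Phi_M(\psi)-\chi$ is the character of a projective module, so its value at $i$
is divisible by $|P|$. Hence $\Phi_M(\psi)(i)$ is prime to $p$. The character of
$M$ is perfect \cite[Proposition 1.2]{Br90}, so $\Phi_M$ maps $L^0(B')$ into
$L^0(B)$. The claim follows from Lemma \ref{cocycle}.

The character of $L_\lambda\ten_BM$ is therefore fixed by $\Sigma$. By Lemmas
\ref{deform}(iii) and \ref{endolift}, we have
$L_\lambda\ten_BM\cong\CO\ten_WM_W$ for some $W$-free bimodule $M_W$. It is
projective on each side. The bimodules $Y$ and $Y'$ are defined over $W$, since
they are projective. So, by the Krull--Schmidt theorem, the two isomorphisms
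defining a stable equivalence of Morita type descend from $L_\lambda\ten_BM$ to
$M_W$. If $M$ induces a Morita equivalence, then $Y=0$ and $Y'=0$, so $M_W$
induces a Morita equivalence too.

Now let $M$ be a two-sided tilting complex. Its restriction to $B'$ is
isomorphic to a tilting complex $T$, and $\bar T$ is a tilting complex for
$\bar B'$ by \cite{Ri1}. By Rickard's lifting theorem \cite{Ri2}, $\bar T$ lifts
uniquely to a tilting complex over $W$ and over $\CO$, and these lifts have
endomorphism algebras which are free over the coefficient ring. Hence
$T\cong\CO\ten_WT_W$ for a tilting complex $T_W$ of right $B'_W$-modules, with
$W$-free endomorphism algebra $C_W$. By \cite{Ri1}, $T_W$ is the restriction of
a two-sided tilting complex $V_W$ of $C_W$-$B'_W$-bimodules.

Let $C$ and $V$ be the extensions of $C_W$ and $V_W$ to $\CO$. The two-sided
tilting complex $N=M\ten^{\mathbf L}_{B'}V^{-1}$ is isomorphic to $C$ as a
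complex of right $C$-modules. So it is an invertible $B$-$C$-bimodule, and
$M\cong N\ten_CV$. For $\sigma\in\Sigma$, the bimodule ${}^\sigma N\ten_CN^{-1}$
is a lift of $\bar B$. Theorem \ref{kernel} gives
${}^\sigma N\cong L_{\lambda_\sigma}\ten_BN$. Since $V$ is defined over $W$, the
perfect isometry $\Phi_M$ satisfies ${}^\sigma\Phi_M=\lambda_\sigma*\Phi_M$.

By Lemma \ref{cocycle}, after tensoring $M$ and $N$ with some $L_\lambda$ we may
assume that $\Phi_M$ commutes with $\Gamma$. Then all $\lambda_\sigma$ are
trivial, so ${}^\sigma N\cong N$ for all $\sigma\in\Sigma$. By Lemmas
\ref{deform}(iii) and \ref{endolift}, $N\cong\CO\ten_WN_W$, and $N_W$ is
invertible because $N$ is. We take $M_W=N_W\ten_{C_W}V_W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Theorem \ref{thm3}, after replacing $M$ by $L_\lambda\ten_BM$ we may assume
that $M$ is defined over $W$. Then the adjoint maps $\Phi=\Phi_M$ and
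$\Phi^*=\Phi_{M^*}$ commute with $\Gamma$. Since the character of $M$ is
perfect, they preserve the $\CO$-valued class functions and the class functions
supported on $p$-singular elements. By Lemma \ref{integral}, they induce maps
between $RX'$ and $RX$. Taking $\Gamma$-fixed points, we obtain maps between
$$\bigoplus_{u'\neq1}X'_{(u',e')}\qquad\text{and}\qquad
\bigoplus_{u\neq1}X_{(u,e)} .$$
The maps $\Phi\Phi^*-1$ and $\Phi^*\Phi-1$ are induced by projective bimodules,
so they vanish on these lattices. Thus $\Phi$ is an isometry from the first
lattice onto the second. Choosing matching bases of the components, as in the
proof of Theorem \ref{thm1}, gives the required basic sets.

Finally, for $\chi\in\Z\Irr(B')$ and $\sigma\in\Gamma$, the difference
$\chi-{}^\sigma\chi$ lies in $L^0(B')$, on which $\Phi$ is injective. So $\chi$
and $\Phi(\chi)$ have the same stabiliser in $\Gamma$, and hence
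$c(\Phi(\chi))_p=c(\chi)_p$.
\end{proof}

\section{A remark on conductors and centres of blocks}\label{centre-Section}

A perfect isometry induces an isomorphism between the centres of the two blocks
\cite{Br90}. For $p$ odd, such an isomorphism is enough to compare the $p$-parts
of conductors.

\begin{Proposition}\label{centre}
Suppose that $p$ is odd and that $Z(B')\cong Z(B)$ as $\CO$-algebras. Then
$Z(B'_W)\cong Z(B_W)$ as $W$-algebras, and there is a bijection
$\Irr(B')\to\Irr(B)$ which commutes with $\Gamma$. In particular, this bijection
preserves $p$-parts of conductors.
\end{Proposition}

\begin{proof}
Let $\mathcal T$ be the set of $\CO$-algebra isomorphisms $Z(B')\to Z(B)$ which
are congruent to a given one modulo $\p$. Let $\mathcal U$ be the group of
$\CO$-algebra automorphisms of $Z(B)$ which are congruent to the identity. Then
$\mathcal U$ acts regularly on $\mathcal T$. An element of $\mathcal U$ or
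$\mathcal T$ is determined by its effect on the primitive idempotents over $K$,
which correspond to the irreducible characters. Thus $\mathcal U$ is finite, and
$\Sigma$ acts on $\mathcal U$ and $\mathcal T$ through the abelian group
$\Gamma=\Gamma_p\times\Gamma_{p'}$.

Being a finite subgroup of the kernel of $\GL_n(\CO)\to\GL_n(k)$, where
$n=|\Irr(B)|$, the group $\mathcal U$ is a $p$-group. Its $\Gamma$-fixed points
lie in the kernel of $\GL_n(W)\to\GL_n(k)$, which is torsion-free because $p$ is
odd. So the $p$-group $\Gamma_p$ has no nontrivial fixed point on the $p$-group
$C_{\mathcal U}(\Gamma_{p'})$, and therefore $C_{\mathcal U}(\Gamma_{p'})=1$.

By Glauberman's lemma \cite[13.8, 13.9]{Is}, $\Gamma_{p'}$ has exactly one fixed
point on $\mathcal T$. This point is fixed by $\Gamma$, since $\Gamma$ is
abelian. It restricts to an isomorphism $Z(B'_W)\cong Z(B_W)$, and it induces a
$\Gamma$-equivariant bijection between the primitive idempotents over $K$.
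\end{proof}

\end{document}
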